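\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coef}{Coef}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\title{Which Finite Abelian Groups Support Subset-Sum Designs\\ with an Arbitrary Set of Sums?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subset $X$ of a finite abelian group $G$, let $\cB_k^X$ consist of the $k$-subsets of $G$ whose sum lies in $X$. Answering a question of Pavone, Liu, Tang, Fan and Zhou recently proved that, for $|X|=1$, this family can be a nontrivial $2$-design only when $G$ is elementary abelian. We remove the hypothesis on $X$ and determine, for every $t\ge2$, all pairs $(G,k)$ for which some $\cB_k^X$ is a $t$-design that is neither empty nor complete. For $t=2$, the groups are the elementary abelian groups, the group $\Z_2\oplus\Z_4$, and five further infinite families, among them the cyclic groups of order $5\cdot2^j$. For $t=3$ only the binary zero-sum designs and their supplements occur, and for $t\ge4$ there are no examples. The proof combines an exact character-sum criterion with the integrality of the intersection numbers of $X$ with subgroups.
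\end{abstract}

\section{Introduction}

Let $G$ be an additive abelian group of order $n$, and write $\sigma(B)$ for the sum of the elements of $B\subseteq G$. Given a set $X\subseteq G$ of permitted sums, put
\[
\cB_k^X=\{B\subseteq G:\ |B|=k,\ \sigma(B)\in X\}.
\]
We abbreviate $\cB_k^{\{x\}}$ to $\cB_k^x$. The size of $\cB_k^x$ was found by Li and Wan \cite{LW}, and Kosters \cite{Kos} derived it from a generating function indexed by characters.

A family of $k$-subsets of $G$, called blocks, is a \emph{$t$-design} ($t\le k$) if all $t$-subsets of $G$ lie in the same number of blocks. We call it \emph{proper} if it is neither empty nor the family of all $k$-subsets. A proper $t$-design has $t<k<n-t$, and complementing every block turns $\cB_k^X$ into $\cB_{n-k}^{\sigma(G)-X}$. For $t\ge2$ we may therefore assume that $3\le k\le n/2$. In this range every element of $G$ is a sum of $k$ distinct elements \cite[Theorem~1.1]{GGH}, so $\cB_k^X$ is proper exactly when $\emptyset\ne X\ne G$.

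Designs with a single permitted sum arise in the theory of additive designs \cite{CFP} and of elliptic curve codes \cite{LTFL,LTZHC}. Falcone and Pavone \cite{FP} studied the zero-sum $k$-subsets of $\Z_2^r$, which form a $3$-design for even $k$. For odd $p$, Pavone \cite{Pav} showed that $\cB_k^x$ is a $2$-design on $\Z_p^r$ precisely when $p\mid k$ and $x=0$, and he asked whether any other groups carry zero-sum $2$-designs. After partial results on $1$-designs in \cite{LTFL}, Liu, Tang, Fan and Zhou \cite[Theorem~1.1]{LTFZ} proved that, for any $x$ and $2\le k\le n-1$, the family $\cB_k^x$ can be a nonempty $2$-design only if $G$ is elementary abelian.

Here we treat every family in which membership of a block depends only on its sum. Some non-elementary groups then do occur. For example, the ten triples in $\Z_6$ with sum in $\{0,1,4\}$ form a $2$-$(6,3,2)$ design. Our main result lists all the groups and block sizes.

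\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $n$, and let $3\le k\le n/2$. There is a set $X\subseteq G$ for which $(G,\cB_k^X)$ is a proper $2$-design if and only if, up to isomorphism, $(G,k)$ appears in the following table, where $r,j\ge1$.
\begin{center}\upshape
\begin{tabular}{clll}
\toprule
Type & $G$ & $k$ & Condition\\
\midrule
I & $\Z_p^r$ & any multiple of $p$ & $p$ prime\\
II & $\Z_2\oplus\Z_4$ & $4$ & \\
III & $\Z_2\oplus\Z_4\oplus\Z_{5^j}$ & $4\cdot5^j$ & \\
IV & $\Z_2^r\oplus\Z_{q^j}$ & $4q^j$ & $q=2^r-3$ prime\\
V & $\Z_3^r\oplus\Z_{q^j}$ & $3q^j$ & $q=3^r-2$ prime\\
VI & $\Z_p^r\oplus\Z_{p-1}$ & $p$ & $p\ge3$ a Fermat prime\\
VII & $\Z_5\oplus\Z_{2^j}$ & $5\cdot2^{j-1}$ & \\
\bottomrule
\end{tabular}
\end{center}
In Types II--VII, every such $X$ has at least three elements.
\end{theorem}

Since $\cB_k^x$ is never complete for $1\le k\le n-1$, the theorem of \cite{LTFZ} is the case $|X|=1$. Its conclusion still holds for $|X|=2$ and fails for $|X|=3$. For arbitrary $X$, the only non-elementary $p$-group that occurs is $\Z_2\oplus\Z_4$, and $n$ never has three distinct prime factors. We describe all the sets $X$ in Types I--V. In Types VI and VII we construct such sets but do not list them all.

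None of the additional groups survives at higher strength.

\begin{theorem}\label{thm:higher}
Let $3\le t\le k\le n/2$ and $X\subseteq G$. Then $(G,\cB_k^X)$ is a proper $t$-design if and only if $t=3$, $G$ is an elementary abelian $2$-group, $k$ is even, and $X$ is $\{0\}$ or $G\setminus\{0\}$.
\end{theorem}

We use the generating function of \cite{Kos} and two ideas from \cite{LTFZ}: inversion over the cyclic subgroups of the character group, and comparison of the binomial coefficients attached to characters of small and of maximal order. The argument of \cite{LTFZ} also relies on the explicit Fourier coefficients of a point, and it passes through the condition $\exp(G)\mid k$. For general $X$ the coefficients are unknown, and the condition fails in Types VI and VII. We work instead with a necessary and sufficient criterion valid for arbitrary weights (Section~\ref{sec:criterion}), and then exploit the fact that $X$ meets each coset in an integer number of points. The theorem of \cite{LTFZ} is not used in our proof.

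\section{Preliminaries}

Throughout, $G$ has order $n$ and exponent $e$, and $2\le k\le n/2$. We write $G_p$ for the Sylow $p$-subgroup, put $G[m]=\{g:mg=0\}$, and define $r_p$ by $|G[p]|=p^{r_p}$.

\subsection{Characters and radial functions}

We normalize the Fourier coefficients of $w:G\to\mathbb C$ by $w=\sum_{\eta\in\wh G}\wh w(\eta)\eta$. For a subgroup $L\le G$, orthogonality gives
\begin{equation}\label{eq:mean}
\frac1{|L|}\sum_{g\in L}w(g)=\sum_{\eta|_L=1}\wh w(\eta).
\end{equation}
When $w$ is the indicator function $\one_X$, this number is the \emph{density} of $X$ in $L$.

A function on $G$ or $\wh G$ is \emph{radial} if its value at an element depends only on the subgroup generated by that element. By induction on the order of the element, a radial function is determined by its sums over cyclic subgroups. The \emph{radial part} $w^\circ(g)$ is the mean of $w(ug)$ over $u\in(\Z/n\Z)^\times$. It agrees with $w$ on $G[2]$ and has the same mean as $w$ on each subgroup. Its Fourier transform is the radial part $\wh w^\circ$ of $\wh w$.

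Writing $g_p$ for the component of $g$ in $G_p$, define
\[
V_G(g)=\prod_{p\mid n}\Bigl(\one_{g_p=0}-\frac1p\one_{pg_p=0}\Bigr),
\qquad
\nu_G(\eta)=n\wh V_G(\eta)=\prod_{p\mid n,\ \eta|_{G[p]}=1}(1-p^{r_p-1}).
\]
Note that $\nu_G(\eta)=1$ if $\eta$ has order $e$. Also, $\nu_G(\eta)=0$ exactly when $\eta$ is trivial on $G[p]$ for some prime $p$ with $r_p=1$. The next lemma is a closed form of the inversion used in \cite[Section~4]{LTFZ}.

\begin{lemma}\label{lem:inversion}
A radial function $c$ on $\wh G$ satisfies $\sum_{\eta(g)=1}c(\eta)=0$ for all $g\ne0$ if and only if it is a scalar multiple of $\nu_G$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:mean}, the condition says that the radial function $\sum_\eta c(\eta)\eta$ sums to zero on each nontrivial cyclic subgroup. Such a function is determined by its value at $0$. The nonzero function $V_G$ has this property, since its sum over a cyclic subgroup $L$ is $\prod_{p\mid n}(1-|L[p]|/p)$.
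\end{proof}

We shall also need the partial fraction identity
\begin{equation}\label{eq:distribution}
\sum_{a^s=1}\frac1{1-ac}=\frac{s}{1-c^s}\qquad(c^s\ne1).
\end{equation}

\subsection{Three families of coefficients}

For $d\mid n$, put $N=n/d$ and $m=\lfloor(k-1)/d\rfloor$, so that $m<N/2$. For a power series $P(Z)$, let
\[
E_d[P]=\Coef_k\{(1-Z^d)^{N}P(Z)\},
\]
where $\Coef_k$ extracts the coefficient of $Z^k$. Let $\beta_d,\delta_d,\varepsilon_d$ be the values, for $l=0,1,2$ respectively, of
\[
E_d\Bigl[\sum_{i\ge1}i^lZ^i\Bigr]=\sum_{j=0}^m(-1)^j\binom Nj(k-jd)^l.
\]
If $d\ge k$, they equal $1,k,k^2$. For a character $\eta$ we write $\beta_\eta$ for $\beta_{\ord\eta}$, and likewise $\delta_\eta$ and $\varepsilon_\eta$.

\begin{lemma}\label{lem:coefficients}
The following hold.
\begin{enumerate}[\upshape(i)]
\item $\beta_d=(-1)^m\binom{N-1}{m}\ne0$. If $a\mid N$, then
\[
\frac{\beta_d}{\beta_{ad}}=\prod_{1\le l\le m,\ a\nmid l}\frac{l-N}{l},
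\]
and every factor has absolute value greater than $1$.
\item If $N>1$, then $\delta_d=\beta_d\bigl(k-\frac{nm}{N-1}\bigr)$.
\item If $d\mid k$, then $\delta_d=\beta_d\frac{n-k}{N-1}\ne0$. If moreover $k<n/2$, then $\varepsilon_d\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\beta_d$ is the usual one for a partial alternating sum. It can be written as $\prod_{l=1}^m(l-N)/l$, and the factors with $a\mid l$ multiply to $\beta_{ad}$. From $jd\binom Nj=n\binom{N-1}{j-1}$ we get $\delta_d=k\beta_d-(-1)^mn\binom{N-2}{m-1}$, which is (ii). If $d\mid k$, then $m=k/d-1$, and the formula in (iii) follows. If also $k<n/2$, then $N>2m+2$, so
\[
\varepsilon_d=d^2\Coef_m\{(1+Z)(1-Z)^{N-3}\}
=(-1)^md^2\left(\binom{N-3}m-\binom{N-3}{m-1}\right)\ne0.\qedhere
\]
\end{proof}

\section{Characterization of the designs via character sums}\label{sec:criterion}

\subsection{A criterion for arbitrary weights}

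For $w:G\to\mathbb C$ and $T\subseteq G$, put
\[
\lambda_w(T)=\sum_{T\subseteq B\subseteq G,\ |B|=k}w(\sigma(B)).
\]
For $t\le k$, call $w$ \emph{$t$-balanced} if $\lambda_w$ is constant on the $t$-subsets. Thus $\cB_k^X$ is a $t$-design exactly when $\one_X$ is $t$-balanced. By double counting, a $t$-balanced function is $(t-1)$-balanced. The $t$-balanced functions form a vector space containing the constants. This space is stable under automorphisms of $G$, and hence under $w\mapsto w^\circ$. It is also stable under translation by elements of $kG$, because $\sigma(B+g)=\sigma(B)+kg$.

Let $\eta$ have order $d$, and put $\xi_a=aZ/(1-aZ)$. Since $\prod_{g\in G}(1-\eta(g)Z)=(1-Z^d)^{n/d}$, we have
\begin{equation}\label{eq:generating}
(-1)^{k+|T|}\lambda_\eta(T)=E_d\Bigl[\prod_{g\in T}\xi_{\eta(g)}\Bigr].
\end{equation}
For distinct $d$-th roots of unity $a$ and $c$,
\begin{equation}\label{eq:rules}
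E_d[\xi_a]=a^k\beta_d,\qquad E_d[\xi_a^2]=a^k(\delta_d-\beta_d),\qquad
\xi_a\xi_c=\frac{c\xi_a-a\xi_c}{a-c}.
\end{equation}
For $\psi\in\wh G$, let $\cF(\psi)=\{\eta\in\wh G:\eta^k=\psi\}$.

\begin{theorem}\label{thm:criterion}
A function $w$ is $2$-balanced if and only if
\begin{equation}\tag{C0}
\sum_{\eta\in\cF(1),\ \eta(g)=1}\wh w(\eta)\delta_\eta\quad\text{is independent of }g\ne0,
\end{equation}
and, for every $\psi\ne1$,
\begin{align}
\sum_{\eta\in\cF(\psi)}\wh w(\eta)\beta_\eta&=0,\tag{C1}\\
\sum_{\eta\in\cF(\psi),\ \eta(g)=1}\wh w(\eta)\delta_\eta&=0\quad\text{whenever }g\ne0,\tag{C2}\\
\sum_{\eta\in\cF(\psi)}\frac{\wh w(\eta)\beta_\eta}{1-\eta(g)}&=0\quad\text{whenever }\psi(g)\ne1.\tag{C3}
\end{align}
\end{theorem}

\begin{proof}
Let $S_\psi$ be the sum in (C1), defined also for $\psi=1$. By Eqs.~\eqref{eq:generating} and \eqref{eq:rules}, we have $(-1)^{k+1}\lambda_w(\{v\})=\sum_\psi S_\psi\psi(v)$. So (C1) holds for all $\psi\ne1$ exactly when $w$ is $1$-balanced, and we may assume this. For $g\ne0$ and $\eta\in\cF(\psi)$, the same equations give
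\[
(-1)^k\lambda_\eta(\{v,v+g\})=\psi(v)\cdot
\begin{cases}
\delta_\eta-\beta_\eta,&\eta(g)=1,\\[1mm]
\beta_\eta\dfrac{1-\psi(g)}{1-\eta(g)}-\beta_\eta,&\eta(g)\ne1.
\end{cases}
\]
Consider $(-1)^k\lambda_w(\{v,v+g\})$ as a function of $v$. Its Fourier coefficient at $1$ is the sum in (C0) minus $S_1$. Its coefficient at $\psi\ne1$ is the sum in (C2) if $\psi(g)=1$, and is $1-\psi(g)$ times the sum in (C3) otherwise. In the latter case the sum in (C2) is empty. The theorem follows.
\end{proof}

\begin{remark}
For $w=\one_{\{x\}}$, condition (C1) is the $1$-design criterion of \cite[Theorem~3.2]{LTFZ}. It also settles our problem for $t=1$ and $3\le k\le n/2$. If $\gcd(k,n)=1$, each $\cF(\psi)$ is a singleton, so only constants are $1$-balanced. Otherwise $X=kG$ gives a proper $1$-design, by translation invariance.
\end{remark}

The sum in (C0) depends only on $w^\circ$. If $e\mid k$, the other conditions are void. Absorbing the constant of (C0) into the term $\eta=1$ and applying Lemma~\ref{lem:inversion}, we obtain the following.

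\begin{proposition}\label{prop:divisible}
If $e\mid k$, then $w$ is $2$-balanced if and only if there is a scalar $\kappa$ with
\begin{equation}\label{eq:radial}
\wh w^\circ(\eta)\,\delta_\eta=\kappa\,\nu_G(\eta)\qquad\text{for all }\eta\ne1.
\end{equation}
\end{proposition}

\subsection{Consequences for indicator functions}

Call $X$ \emph{admissible} for $(G,k)$ if $\emptyset\ne X\ne G$ and $\one_X$ is $2$-balanced. The complement of an admissible set is admissible. Given $X$, we write $w=\one_X$ and $\alpha=|X|/n$. If $X$ is admissible, then $w^\circ$ is not constant, since $w^\circ(0)\in\{0,1\}$ and $0<\alpha<1$.

Let $q$ be a prime with $r_q=1$. We say that $X$ is \emph{$q$-uniform} if it has density $\alpha$ in every subgroup containing $G[q]$. Since $\wh w^\circ$ is determined by its sums over cyclic subgroups, Eq.~\eqref{eq:mean} shows that this is equivalent to the condition
\begin{equation}\label{eq:faithful}
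\text{every $\eta\ne1$ with $\wh w^\circ(\eta)\ne0$ is faithful on $G_q$.}
\end{equation}

\begin{proposition}\label{prop:uniform}
Let $X$ be admissible. Then Eq.~\eqref{eq:radial} holds for some $\kappa$. Let $q$ be a prime such that either $q$ divides $|kG|$, or $e\mid k$ and $r_q=1$. Then $r_q=1$, the set $X$ is $q$-uniform, and $\alpha$ has denominator $q$. In particular, there is at most one such prime.
\end{proposition}

\begin{proof}
If $e\mid k$, then Eq.~\eqref{eq:radial} holds by Proposition~\ref{prop:divisible}. It implies \eqref{eq:faithful}, because no $\delta_\eta$ vanishes.

Now let $q$ divide $|kG|$. Write $\wh w^\circ(\eta)\delta_\eta=c(\eta)+c'(\eta)$, where $c$ is supported on the characters with $q\mid\ord(\eta^k)$ and $c'$ on the others. By Lemma~\ref{lem:inversion}, condition (C2) for $w^\circ$ gives $c=\kappa\nu_G$. Similarly, (C0) and (C2) give $c'=\kappa'\nu_G$ away from $\eta=1$. Evaluating at a character of order $e$ shows that $\kappa'=0$, so Eq.~\eqref{eq:radial} holds. Evaluating $c$ at the prime-to-$q$ part of that character gives
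\[
\kappa(1-q^{r_q-1})=0.
\]

Take $\eta\ne1$ with $\wh w^\circ(\eta)\ne0$. If $\delta_\eta\ne0$, then $\kappa\nu_G(\eta)\ne0$, so $r_q=1$ and $\eta$ is nontrivial on $G[q]$. If $\delta_\eta=0$, then Lemma~\ref{lem:coefficients}(ii) gives $n\mid k(N-1)$, where $N=n/\ord\eta$. As $|G_q|\nmid k$, we get $q\mid N-1$, so $|G_q|$ divides $\ord\eta$. In both cases $\eta$ is faithful on $G_q$. Such an $\eta$ exists, so $r_q=1$ and \eqref{eq:faithful} holds.

Finally, $q$-uniformity gives $q\alpha=|X\cap G[q]|\in\Z$.
\end{proof}

For a $q$-uniform set $X$ we fix the notation
\[
G=C\oplus H,\quad C=G_q,\quad Q=|C|,\quad h=|H|,\quad Y=X\cap H,\quad f=\one_Y^\circ-\alpha,
\]
where $f$ is a function on $H$. Characters of $G$ are written $\zeta\tau$ with $\zeta\in\wh C$ and $\tau\in\wh H$. By \eqref{eq:faithful}, we have $\wh f(\tau)=\varphi(Q)\,\wh w^\circ(\zeta\tau)$ for every faithful $\zeta$. Hence Eq.~\eqref{eq:radial} is equivalent to
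\begin{equation}\label{eq:local}
\wh f(\tau)\,\delta_{Q\ord\tau}=\varphi(Q)\kappa\,\nu_H(\tau)\qquad\text{for all $\tau\in\wh H$, including $\tau=1$.}
\end{equation}
If $\emptyset\ne X\ne G$, then $f(0)\ne0$. Also $\wh f(1)\ne0$, because $h\wh f(1)=|Y|-\alpha h$ has denominator $q$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The case \texorpdfstring{$e\mid k$}{e divides k}}

In this subsection $e\mid k$. No $\delta_\eta$ vanishes, so $\kappa\ne0$ for every admissible set.

\begin{proposition}\label{prop:noncyclic}
Suppose that $e\mid k$ and that $r_p\ge2$ for all primes $p\mid n$. A set $X$ with $\emptyset\ne X\ne G$ is admissible if and only if one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $G$ is an elementary abelian $p$-group, and $X$ meets all subgroups of order $p$ in the same number of points.
\item $G\cong\Z_2\oplus\Z_4$, $k=4$, and $X$ or its complement is $\{z,y_1,y_2\}$, where $y_1,y_2$ generate the two cyclic subgroups of order $4$ and $z=2y_1=2y_2$.
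\end{enumerate}
\end{proposition}

\begin{proof}
If $e$ is prime, Eq.~\eqref{eq:radial} says that $\wh w^\circ$ is constant away from $1$. Equivalently, $w^\circ$ is constant away from $0$, which is (i).

Suppose that $e$ is composite and $X$ is admissible. Let $p$ be the least prime factor of $e$, let $\mu$ be the number of distinct prime factors, and let $\rho$ be their product. Put $a=e/p\ge2$ and $N=n/e$. As $\prod_{\ell\mid n}\ell^{r_\ell-1}$ divides $N$, we have $\rho\mid N$ and $0<|\nu_G|\le N-1$.

A character has order $e$ exactly when it is nontrivial on $(e/\ell)G$ for each prime $\ell\mid e$. There are at least $n\prod_\ell(1-1/\ell)$ such characters, and $\wh w^\circ=\kappa/\delta_e$ on all of them. By inclusion--exclusion and Eq.~\eqref{eq:mean}, the sum of $\wh w^\circ$ over them is a signed sum of $2^\mu$ densities, half of them with each sign. Hence
\[
\frac{n|\kappa|}{|\delta_e|}\le2^{\mu-1}\prod_{\ell\mid e}\frac{\ell}{\ell-1}\le\frac{3^{\mu-1}p}{p-1}\le\frac{\rho}{p-1}.
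\]
On the other hand, for any character $\chi$ of order $p$,
\[
n(p-1)\frac{\kappa\nu_G(\chi)}{\delta_p}=n(p-1)\wh w^\circ(\chi)=p\,|X\cap\ker\chi|-|X|
\]
is a nonzero integer. So $|\delta_p/\delta_e|\le\rho|\nu_G(\chi)|$. Since $k/p\ge a$, Lemma~\ref{lem:coefficients} now gives
\begin{equation}\label{eq:comparison}
(N-1)\prod_{l=2}^{a-1}\frac{aN-l}{l}
\le\frac{N-1}{aN-1}\left|\frac{\beta_p}{\beta_e}\right|
=\left|\frac{\delta_p}{\delta_e}\right|
\le\rho\,|\nu_G(\chi)|.
\end{equation}

If $a\ge3$, it follows that $(aN-2)/2\le N$. This forces $a=3$ and $N=2$, contrary to $\rho\mid N$. So $a=2$ and $e=4$, and Eq.~\eqref{eq:comparison} gives $N-1\le2|\nu_G(\chi)|$. For $G=\Z_4^r$ this reads $4^{r-1}-1\le2(2^{r-1}-1)$, which is false for $r\ge2$. Thus $G$ has a direct summand $\Z_2$, and we can choose $\chi$ with $\nu_G(\chi)=1$. Then $N=2$, so $G\cong\Z_2\oplus\Z_4$ and $k=4$.

For this pair, $\delta_4=4$ and $\delta_2=-4$. The character with kernel $G[2]$ has $\nu_G=-1$, and the other nontrivial characters have $\nu_G=1$. The function $\Phi=4\sum_{\eta\ne1}\nu_G(\eta)\eta/\delta_\eta$ therefore equals $-5$ at $z$, equals $3$ on the rest of $G[2]$, and equals $-1$ on the elements of order $4$. Equation~\eqref{eq:radial} says that $w^\circ=\alpha+\kappa\Phi/4$. As $w^\circ$ takes only the values $0$ and $1$ on $G[2]$, this means that $w^\circ$ or $1-w^\circ$ is $(3-\Phi)/8$, which is equivalent to (ii).
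\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $e\mid k$ and that $r_q=1$ for some prime $q$. Then $X$ is admissible if and only if it is $q$-uniform and, after replacing $X$ by its complement if necessary, one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $(G,k)$ has Type III, $Y=\{z,y_1,y_2\}$ as above, and $\alpha=2/5$.
\item $(G,k)$ has Type IV, $Y=\{0\}$, and $\alpha=1/q$.
\item $(G,k)$ has Type V, and for some $i\in\{1,2\}$ the set $Y$ consists of $i$ nonzero points from each subgroup of order $3$, and $\alpha=i(q-1)/(2q)$.
\end{enumerate}
Such sets exist in all three types.
\end{proposition}

\begin{proof}
Let $X$ be admissible. By Proposition~\ref{prop:uniform}, it is $q$-uniform and $r_p\ge2$ for all $p\mid h$. Also $h>1$, since $e\le k<n$. Put $k'=k/Q$, and use primes for the coefficients belonging to $(H,k')$. Then $\delta_{Qd}=Q\delta'_d$. So Eq.~\eqref{eq:local} for $\tau\ne1$, with $\kappa\ne0$, says exactly that $Y$ is admissible for $(H,k')$. The equation for $\tau=1$ then prescribes $\alpha=|Y|/h-\wh f(1)$. We may assume that $0\notin Y$, and we apply Proposition~\ref{prop:noncyclic} to $Y$.

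Suppose that $H\cong\Z_2\oplus\Z_4$ and $k'=4$. For $\tau$ of order $4$ we have $\wh f(\tau)\delta'_4=-1/2$. As $\delta'_1=-20$ and $\nu_H(1)=-1$, we get $\wh f(1)=-1/40$. Thus $\alpha=3/8+1/40=2/5$ and $q=5$.

Otherwise $H\cong\Z_p^r$ with $r\ge2$, and $Y$ has $i$ points in each subgroup of order $p$, where $1\le i\le p-1$. Here $|Y|=i(h-1)/(p-1)$, and $h\wh f(\tau)=-|Y|/(h-1)$ for $\tau\ne1$. Using $\nu_H(1)=1-h/p$ and Lemma~\ref{lem:coefficients}, we find
\begin{equation}\label{eq:alpha}
|Y|-\alpha h=|Y|\frac{\beta'_p}{\beta'_1}=\pm\frac1R,
\qquad
R=\frac{p-1}{i}\prod_{2\le l<k',\ p\nmid l}\frac{h-l}{l}.
\end{equation}
The numerator of $R$ in lowest terms must therefore be the prime $q$. It divides $p-1$ or some $h-l$, so $R\le q\le h-2$.

If the product has at least two factors, then $h=16$ or $h\ge25$. In the first case both $11$ and $13$ divide the numerator. In the second, $R\ge(h-3)(h-5)/15>h-2$. Hence $(p,k')$ is $(2,2)$, $(2,4)$ or $(3,3)$, and $R$ is $1$, $(h-3)/3$ or $(h-2)/i$ respectively. The first is impossible. The second gives $q=h-3$ and $\alpha=1-1/q$, which is (ii) for the complement. The third gives $q=h-2$ and $\alpha=i(q-1)/(2q)$.

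Conversely, a $q$-uniform set as in (i)--(iii) satisfies Eq.~\eqref{eq:local} by the same computations, so it is admissible by Proposition~\ref{prop:divisible}. To construct one, choose exactly $q\alpha$ points in each coset of $G[q]$, subject to $X\cap H=Y$. This is possible because $1\le q\alpha\le q-1$ and each coset has at most one point in $H$.
\end{proof}

\subsection{The case \texorpdfstring{$e\nmid k$}{e does not divide k}: necessity}

Let $X$ be admissible and $e\nmid k$. By Proposition~\ref{prop:uniform}, the number $b=|kG|>1$ is a power of a prime $q$, and $X$ is $q$-uniform. Thus $kH=0$ and $kG=C[b]$. Put $s=Q/b=\gcd(k,Q)$. Then $s\exp(H)$ divides $k$, and the nonempty sets $\cF(\psi)$ are the cosets of $\wh C[s]\times\wh H$. Define a radial function on $H$ by
\[
F=\sum_{\tau\in\wh H}\wh f(\tau)\,\beta_{Q\ord\tau}\,\tau .
\]
It is not identically zero, since $\wh f(1)\ne0$.

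\begin{lemma}\label{lem:vanishing}
We have $F(0)=0$. If $p\mid h$ is a prime with $p\not\equiv1\pmod b$, then $F$ vanishes on $H_p$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:criterion} to $w^\circ$ and $\psi=\zeta^k$, with $\zeta\in\wh C$ faithful. All members of $\zeta\wh C[s]$ are faithful on $C$, so (C1) gives $F(0)=0$.

Let $y$ generate $C$ and put $\omega=\zeta(y)^s$, a primitive $b$-th root of unity. For $x\in H$, condition (C3) at $y+x$ and Eq.~\eqref{eq:distribution} give $\sum_\tau\wh F(\tau)/(1-\omega\tau(sx))=0$. Multiplication by $s$ permutes $H$, so for $x$ of order $d$ we obtain
\[
\sum_{i=0}^{d-1}\omega^iF(ix)=(1-\omega^d)\sum_\tau\frac{\wh F(\tau)}{1-\omega\tau(x)}=0.
\]
Let $0\ne x\in H_p$, and assume inductively that $F$ vanishes on $\langle px\rangle$. As $F$ is radial, the left side equals
\[
F(x)(1-\omega^d)\Bigl(\frac1{1-\omega}-\frac1{1-\omega^p}\Bigr).
\]
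Since $\omega^d\ne1$ and $\omega^p\ne\omega$, it follows that $F(x)=0$.
\end{proof}

\begin{proposition}\label{prop:shape}
Either $(G,k)$ has Type VII, or $q=2$, the number $p=b+1$ is prime, $H$ is a nontrivial elementary abelian $p$-group, and $k=ps$.
\end{proposition}

\begin{proof}
The integers $|X\cap(y+H)|$, $y\in G[q]$, have mean $\alpha h\notin\Z$. One of them therefore differs from $\alpha h$ by at least $1/2$. Since $G[q]\le kG$, we may translate $X$ and assume that $|\wh f(1)|\ge1/(2h)$. Put $M=\lfloor k/Q\rfloor=\lfloor(k-1)/Q\rfloor<h/2$. If $M=0$, then $F=f$, contrary to $F(0)=0$. So $M\ge1$ and $h\ge3$.

Suppose that $M=1$. For $\tau\ne1$ we have $\beta_{Q\ord\tau}=1$ and $\delta_{Q\ord\tau}=k$. By Eq.~\eqref{eq:local}, $F=c_1+c_2V_H$ for some scalars $c_1,c_2$. Here $c_2\ne0$, because $F(0)=0$ and $F\ne0$. If $x$ has prime order, then $V_H(x)<0<V_H(0)$, so $F(x)\ne0$. By Lemma~\ref{lem:vanishing}, every prime factor of $h$ is $1$ modulo $b$. But $\exp(H)$ divides $k/s<2b$. Therefore $\exp(H)=k/s=b+1$ is prime, and $b$ is even. This is the second alternative.

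Suppose that $M\ge2$, so that $h\ge5$. As $2\not\equiv1\pmod b$, the function $F$ vanishes on $H_2$. By Eq.~\eqref{eq:mean}, the sum of $\wh f(\tau)\beta_{Q\ord\tau}$ over the characters of odd order is zero. For divisors $d\ge3$ of $h$, Lemma~\ref{lem:coefficients}(i) gives $|\beta_Q/\beta_{Qd}|\ge(h-1)(h-2)/2$. Writing $h'$ for the odd part of $h$, we deduce that
\begin{equation}\label{eq:size}
\frac{(h-1)(h-2)}{4h}\le\sum_{\tau\ne1,\ \ord\tau\text{ odd}}|\wh f(\tau)|\le\frac12\sqrt{h'-1}.
\end{equation}
The second inequality follows from Cauchy--Schwarz and Parseval, since $\one_Y^\circ$ takes values in $[0,1]$ and so has variance at most $1/4$. Comparing the outer terms excludes $h=6$ and all $h\ge8$. For $h=7$ the middle term is $\frac67|f(0)-f(x)|<1$, for any $x\ne0$, while the left side exceeds $1$. Hence $h=5$. Now $k/s$ is a multiple of $5$ in the interval $(2b,5b/2]$. Since $F\ne0$, Lemma~\ref{lem:vanishing} gives $b\in\{2,4\}$. Either value forces $k=5Q/2$, which is Type VII.
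\end{proof}

Up to now we have used only the radial parts of $\one_X$ and its translates by $kG$. The last step needs more.

\begin{proposition}\label{prop:fermat}
In the second alternative of Proposition~\ref{prop:shape} we have $s=1$, so $(G,k)$ has Type VI.
\end{proposition}

\begin{proof}
Suppose that $s\ge2$. Let $D=C[2b]$, let $O$ be its set of generators, and let $\iota$ be its character of order $2$. Define functions on $D$, zero outside $O$, by
\[
u(y)=w(y)-\frac12,\qquad v(y)=\sum_{x\in H}w(y+x)-\frac h2\qquad(y\in O).
\]
Since $h$ is odd, $|v|\ge|u|=1/2$ on $O$. We contradict Parseval's identity by proving that
\begin{equation}\label{eq:contract}
|\wh v(\theta)|\le\tfrac34|\wh u(\theta)|\qquad\text{for all }\theta\in\wh D.
\end{equation}
The set $X$ has density $1/2$ in each of $D$, $2D$, $D+H$ and $2D+H$. So both sides vanish for $\theta\in\{1,\iota\}$. Fix $\theta$ of order at least $4$. Averaging $w$ over the automorphisms of $H$ changes neither $u$ nor $v$, so we may assume that, for each $\zeta$, the coefficient $\wh w(\zeta\tau)$ is the same for all $\tau\ne1$.

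The characters of $C$ restricting to $\theta$ or $\theta\iota$ form a coset of $\wh C[s]$, and they all have order $d=\frac s2\ord\theta$. Their products with $\wh H$ form a set $\cF(\psi)$ with $\psi\ne1$. Let $y$ generate $C$, and put $y'=(\ord\theta)y$. Then $\eta(y')$ has order $s/2$ for every $\eta\in\cF(\psi)$, and $\psi(y')=1$. For $x\in H$, sum (C3) over $g=y+iy'+x$ with $0\le i<s/2$. By Eq.~\eqref{eq:distribution}, the equation in (C3) also holds at $\frac s2(y+x)$, and hence at every point of $O+H$. In terms of
\[
a_\theta(\tau)=\beta_{d\ord\tau}\sum_{\zeta|_D=\theta}\wh w(\zeta\tau),
\]
this says that
\[
\sum_\tau\Bigl(\frac{a_\theta(\tau)}{1-c\tau(x)}+\frac{a_{\theta\iota}(\tau)}{1+c\tau(x)}\Bigr)=0
\]
for every $x\in H$ and every root of unity $c$ of order $\ord\theta$. Subtracting the equation for $-c$ gives
\[
\sum_\tau A(\tau)K(c\tau(x))=0,\qquad A=a_\theta-a_{\theta\iota},\quad K(c)=\frac1{1-c}-\frac1{1+c}.
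\]
Let $A_0=A(1)$, and let $A_1$ be the common value of $A$ elsewhere. Taking $x=0$ gives $A_0=(1-h)A_1$. Taking $x\ne0$ and using Eq.~\eqref{eq:distribution} then gives $hA_1(K(c^p)-K(c))=0$. Moreover, since $\one_O=(1-\iota)/2$ and $\beta_{dp}=1$,
\[
2\wh u(\theta)=\frac{A_0}{\beta_d}+(h-1)A_1=(1-\beta_d)\frac{A_0}{\beta_d},
\qquad 2\wh v(\theta)=h\frac{A_0}{\beta_d}.
\]

If $\ord\theta=2b$, then $c^p=-c$, so $A_1=A_0=0$ and Eq.~\eqref{eq:contract} holds. Otherwise $m=Q/d$ satisfies $2\le m\le b/2$ and $k/d=m+m/b$. Thus $|\beta_d|=\binom{hm-1}{m}\ge2h-1$, and $|1-\beta_d|\ge2h-2\ge4h/3$. This proves Eq.~\eqref{eq:contract}.
\end{proof}

\subsection{The case \texorpdfstring{$e\nmid k$}{e does not divide k}: constructions}

\begin{proposition}\label{prop:construction}
Admissible sets exist in Types VI and VII.
\end{proposition}

\begin{proof}
Write $G=C\oplus H$ with $C=G_2$, and let $z$ be the involution of $C$. In each type we decompose $\one_X=\frac12+w_0+w_1$, where $w_0$ is invariant under translation by $kG$ and $w_0^\circ=0$. Then $\wh w_0$ is supported on $\cF(1)$, and $w_0$ is $2$-balanced by Theorem~\ref{thm:criterion}. It remains to treat $w_1$.

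\smallskip\noindent\emph{Type VI.}
Let $A\subset C$ contain one point from each coset of $\{0,z\}$. Let $P\subset H$ contain $(p-1)/2$ nonzero points from each subgroup of order $p$, with $0\notin P$. Put $X=A\cup(C+P)$. Take $w_1=\one_A-\frac12\one_C$; then $w_0$ has the required properties, as $kG=C$.

The function $w_1$ is supported on $C$ and changes sign under translation by $z$. So it is a linear combination of the functions $\sum_\tau\zeta\tau$ with $\zeta$ faithful. Such a function has Fourier support $\cF(\zeta)=\zeta\wh H$, and
\[
\beta_\zeta=1-h,\quad\delta_\zeta=p-h,\qquad\beta_{\zeta\tau}=1,\quad\delta_{\zeta\tau}=p\quad(\tau\ne1).
\]
Conditions (C0) and (C1) are immediate. The sum in (C2) is empty unless $g\in H$, and then it is $(p-h)+(h/p-1)p=0$. Condition (C3) at $g\in C$ follows from (C1). At $g=y+x$, with $0\ne y\in C$ and $0\ne x\in H$, its left side is $h/(1-\zeta(y)^p)-h/(1-\zeta(y))=0$.

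\smallskip\noindent\emph{Type VII.}
Here $C=\Z_Q$, $H=\Z_5$ and $kG=\{0,z\}$. We specify the sets $X_y=\{x\in\Z_5:y+x\in X\}$. Put
\[
X_0=\{0,2\},\qquad X_z=\{1,2,4\},\qquad X_a=\{0,3\},\qquad X_{-a}=\{1,2,3\},
\]
where $\pm a$ are the elements of order $4$, if there are any. For $y$ of order at least $8$, write $y=2^il$ with $l$ odd. Put $X_y=\Z_5$ if $l\equiv1\pmod4$, and $X_y=\emptyset$ otherwise. For these $y$ we have $X_{y+z}=X_y$.

Take $w_1(g)=\frac12(\one_X(g)-\one_X(g+z))$. The set $X$ has density $1/2$ in every subgroup containing $z$, so $w_0^\circ=0$. The Fourier support of $w_1$ lies in $\cF(\psi)=\{\zeta\tau:\zeta\text{ faithful}\}$, where $\psi$ has order $2$. We have $\beta_Q=6$, $\beta_{5Q}=1$ and $\delta_Q=0$, and characters of order $5Q$ have trivial kernel. So (C0) and (C2) hold for every function with Fourier support in $\cF(\psi)$. We check (C1) and (C3) separately for $w^\pm(g)=\frac12(w_1(g)\pm w_1(-g))$.

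For $w^+$, the sum in (C1) is $w^+(0)+\sum_{x\in H}w^+(x)=\frac12-\frac12=0$. Pairing $\eta$ with $\eta^{-1}$ shows that the sum in (C3) is half of this, because $1/(1-c)+1/(1-c^{-1})=1$.

The function $w^-$ is zero if $Q=2$. Otherwise $w^-(y+x)=\gamma(y)(3\cdot\one_{x=0}-1)$, where $\gamma=\frac14(\one_{\{a\}}-\one_{\{-a\}})$. Hence $\wh{w^-}(\zeta\tau)\beta_{\zeta\tau}$ equals $\frac35\wh\gamma(\zeta)$ for $\tau\ne1$, and $-4$ times this for $\tau=1$. This gives (C1), and also (C3) at $g\in C$. At $g=y+x$, with $y$ a generator of $C$ and $x\ne0$, the sum in (C3) is
\[
3\sum_{\zeta\text{ faithful}}\wh\gamma(\zeta)\Bigl(\frac1{1-\zeta(y)^5}-\frac1{1-\zeta(y)}\Bigr).
\]
It vanishes because $5a=a$ implies $\wh\gamma(\zeta^5)=\wh\gamma(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $3\le k\le n/2$, the family $\cB_k^X$ is a proper $2$-design exactly when $X$ is admissible. If $e\mid k$, Propositions~\ref{prop:noncyclic} and \ref{prop:lift} show that admissible sets exist precisely in Types I--V. If $e\nmid k$, Propositions~\ref{prop:shape}--\ref{prop:construction} show that they exist precisely in Types VI and VII. In Type II we have $|X|\in\{3,5\}$, and in Types III--VII we have $|X|=\alpha n\ge n/q\ge3$.
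\end{proof}

\section{Proof of Theorem~\ref{thm:higher}}

We first compute $\lambda_w$ on triples $T\subseteq G[k]$. By Eqs.~\eqref{eq:generating} and \eqref{eq:rules}, and since $\xi_1^3=\sum_{i\ge1}\binom{i-1}2Z^i$,
\begin{equation}\label{eq:triple}
(-1)^{k+1}\lambda_\eta(T)=
\begin{cases}
\beta_\eta,&\text{if $\eta$ is injective on $T$},\\
\beta_\eta+\frac{c}{a-c}\,\delta_\eta,&\text{if its values on $T$ are $a,a,c$ with $a\ne c$},\\
\beta_\eta-\frac32\delta_\eta+\frac12\varepsilon_\eta,&\text{if $\eta$ is constant on $T$}.
\end{cases}
\end{equation}
The real part of $c/(a-c)$ is $-1/2$. For a radial function $W$, pairing $\eta$ with $\eta^{-1}$ therefore gives
\begin{multline}\label{eq:triple-radial}
(-1)^{k+1}\lambda_W(T)=\sum_\eta\wh W(\eta)\beta_\eta
-\frac12\sum_{\{u,v\}\subset T}\ \sum_{\eta(u-v)=1}\wh W(\eta)\delta_\eta\\
+\frac12\sum_{\eta\text{ constant on }T}\wh W(\eta)\varepsilon_\eta .
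\end{multline}
If $W$ is $2$-balanced, the first two terms are independent of $T$, by (C0) and (C2).

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Suppose that $\cB_k^X$ is a proper $3$-design. Then $X$ is admissible, and we go through the types in Theorem~\ref{thm:main}.

\smallskip\noindent\emph{Type I with $p$ odd, and Type V.}
Choose independent elements $x,x'$ of the summand $\Z_p^r$ (with $p=3$ in Type V); note that $r\ge2$. Comparing Eq.~\eqref{eq:triple-radial} for $W=w^\circ$ on $\{0,x,-x\}$ and $\{0,x,x'\}$ gives
\[
\sum_{\eta(x)=1\ne\eta(x')}\wh w^\circ(\eta)\varepsilon_\eta=0.
\]
By Eq.~\eqref{eq:radial}, the characters of order $e$ in this sum each contribute $\kappa\varepsilon_e/\delta_e$, and the others contribute nothing. Hence $\varepsilon_e=0$. As $n$ is odd, this contradicts Lemma~\ref{lem:coefficients}(iii).

\smallskip\noindent\emph{Types VI and VII.}
Let $W=w^\circ-\frac12$. By \eqref{eq:faithful}, it changes sign under translation by the involution, which lies in $kG$. So $\sum_{|B|=k}W(\sigma(B))=0$, and the constant value of $\lambda_W$ on triples is zero. Also $\wh W$ vanishes on $\cF(1)$, so the first two terms in Eq.~\eqref{eq:triple-radial} vanish by (C1) and (C2). Taking $T=\{0,x,-x\}$ with $0\ne x\in H$, we obtain
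\[
\sum_{\tau(x)=1}\wh f(\tau)\,\varepsilon_{Q\ord\tau}=0.
\]
In Type VII the left side is $\wh f(1)(Q/2)^2(25-45+10)\ne0$. In Type VI, Eq.~\eqref{eq:local} and $F(0)=0$ show that $\wh f$ is constant. The left side is then $\wh f(1)\bigl(p^2-h+(h/p-1)p^2\bigr)=\wh f(1)h(p-1)\ne0$.

\smallskip\noindent\emph{Type II.}
We may take $X=\{z,y_1,y_2\}$. The triple $\{0,y_1,-y_1\}$ lies in two blocks, whereas $\{0,y_1,y_2-y_1\}$ lies in one.

\smallskip\noindent\emph{Types III and IV.}
Average $w$ with its image under the automorphism that fixes $C$ and negates $H$. This leaves $w$ unchanged on $C+H[2]$ and makes it radial in the $H$-variable. For $0\ne y\in G[q]$, define a radial function on $H$ by
\[
S(x)=\sum_{i=1}^{q-1}(q-2i)\,w(x+iy),\qquad\text{so that}\qquad
\wh S(\tau)=q\sum_{\zeta(y)\ne1}\wh w(\zeta\tau)\frac{1+\zeta(y)}{1-\zeta(y)}.
\]
For $0\ne x\in H$, compare the triples $\{0,x,y\}$ and $\{0,x,-y\}$. The orders of $x$ and $y$ are coprime, so the values in Eq.~\eqref{eq:triple} differ only if $\eta(x)=1\ne\eta(y)$. Their difference is then $\delta_\eta(1+\eta(y))/(1-\eta(y))$. Hence $\sum_{\tau(x)=1}\wh S(\tau)\delta_{Q\ord\tau}=0$. By Lemma~\ref{lem:inversion} and Eq.~\eqref{eq:local}, $S$ is a scalar multiple of $f$.

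Take $X$ as in Proposition~\ref{prop:lift}. For $x\in H[2]$, the coset $x+G[q]$ contains exactly $q\alpha$ points of $X$, by $q$-uniformity. In Type IV it follows that $S(0)=0$, while $S(x)$ is odd for $x\ne0$. This is impossible since $f(0)\ne0$. In Type III the coset $z+G[5]$ contains exactly one point of $X$ besides $z$, and we choose $y$ so that this point is $z+2y$. Then $S(z)=1$, so $S(0)=f(0)/f(z)=-2/3$. But $S(0)$ is an integer.

\smallskip\noindent\emph{Type I with $p=2$.}
By Proposition~\ref{prop:noncyclic}, $X$ is $\{0\}$ or its complement. Both give $3$-designs \cite{FP}: since $k$ is even, the $3$-transitive affine group of $G$ preserves $\cB_k^0$.

It remains to show that $\cB_k^0$ is not a $4$-design. For $a=\pm1$ we have $\xi_a=(aZ+Z^2)/(1-Z^2)$. So for $|T|=4$ and $\eta\ne1$, Eq.~\eqref{eq:generating} gives
\[
\lambda_\eta(T)=\sum_{U\subseteq T}c_{|U|}\,\eta(\sigma(U)),\qquad c_i=\Coef_{k-8+i}\{(1-Z^2)^{n/2-4}\}.
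\]
Here $c_1=c_3=0$, and $c_4\ne0$ because $4\le k\le n-4$. No $2$-subset has sum zero. Summing over $\eta$, we find that the number of blocks containing $T$ is a constant plus $c_4\one_{\sigma(T)=0}$. Since $n\ge8$, both $\sigma(T)=0$ and $\sigma(T)\ne0$ occur, so this number is not constant.
\end{proof}

\end{document}
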